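\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\newtheorem{conv}[equation]{Convention}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Perf}{\opn{\mathsf{Perf}}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Sym}{\opn{Sym}}
\newcommand{\Fil}{\opn{Fil}}
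\newcommand{\op}{\mathrm{op}}
\renewcommand{\d}{\mathrm{d}}

\title[Periodic Smooth Compactifications]{Periodic Categorical
Compactifications of Smooth Affine Varieties in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Hironaka's theorem, the derived category of a smooth variety in
characteristic zero is a localization of a smooth and proper DG category.
In positive characteristic this is an open problem. We solve its periodic form
for affine varieties. For every field $k$, every smooth affine $k$-scheme $U$
and every $m \geq 1$, the $\Z/2m$-graded category of perfect complexes on $U$
is, up to direct summands, the quotient of a smooth and proper $\Z/2m$-graded
DG category by one object. The construction is explicit, and uses neither
resolution of singularities nor alterations. It also applies over imperfect
fields, where geometric smooth compactifications need not exist. The
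$\Z$-graded problem is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A smooth variety $U$ over a field of characteristic zero is open in a smooth
proper variety \cite{Hi}. In positive characteristic this is known over perfect
fields up to dimension three \cite{CP}. The alterations of A.J. de Jong
\cite{dJ} exist in every dimension, but they replace $U$ by a cover, whose
degree may be divisible by the characteristic.

Noncommutative geometry offers a weaker form of the problem. One asks for a
smooth and proper differential graded (DG) category from which $\Perf(U)$ is
obtained by killing one object. This is called a {\em smooth categorical
compactification}. Its existence does not follow from finiteness properties
alone. Answering a question of B. To\"en, A. Efimov \cite{Ef2} found a
homotopically finitely presented DG category that has no such compactification.

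There have been two approaches to constructing compactifications. The first
starts from Hironaka's theorem. It gave the categorical resolutions of
A. Kuznetsov and V. Lunts \cite{KL}, and the theorem of Efimov \cite{Ef1},
which is the earlier work closest to ours. Efimov compactifies derived
categories of coherent sheaves, and also $\Z/2$-graded categories of matrix
factorizations. Both of his results require characteristic zero. The second
approach, also due to Efimov \cite{Ef3}, works in any characteristic and
produces compactifications with a full exceptional collection. It requires the
class of the diagonal to come from $\opn{K}_0(U) \ot \opn{K}_0(U)$, and this
fails already for a punctured elliptic curve.

Let us state the main result of the paper. Fix a field $k$ and an integer
$m \geq 1$, and let $K := k[v, v^{-1}]$ with $v$ of degree $-2m$. DG categories
over $K$ are the same as $\Z/2m$-graded DG categories over $k$.

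\begin{thm} \label{thm:main}
Let $U$ be a smooth affine $k$-scheme. Then the DG $K$-category
$\Perf(\OO(U) \ot_k K)$ has a smooth categorical compactification.
\end{thm}

There is no restriction on the dimension, the characteristic or the even period
$2m$, and $k$ may be finite or imperfect. The theorem falls short of the full
compactification problem in two respects: the grading is periodic, and $U$ is
affine. See Remark \ref{rem:limits} and Question \ref{que:open}.

Here is the strategy. We exhibit $U$ as an open part of the zero locus of a
section $s$ of a very positive vector bundle $E$, on a smooth projective variety
$X$. We have no control over this zero locus outside $U$. View $s$ as a function
on the total space $Y$ of $E^{\vee}$, linear along the fibers. The points where
$s$ is not transversal give whole lines of critical points of this function. We
add to $s$ terms of higher degree along the fibers, obtaining a function $W$
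with only finitely many critical points outside the zero section. To $W$ there
corresponds a noncommutative deformation $\cA_W$ of the Koszul complex of $s$.
This deformation is trivial along $U$, and it is homologically smooth
everywhere.

Several ingredients come from earlier work. The relation between the zero locus
of $s$ and the function $s$ on $Y$ is due to D. Orlov \cite{Or1} and M.U. Isik
\cite{Is}. The algebra $\cA_W$ is a curved cobar construction in the sense of
L. Positselski \cite{Pos}; J. Tu \cite{Tu} used such algebras to describe matrix
factorizations. That the Jacobian ideal controls homological smoothness is known
from the work of T. Dyckerhoff \cite{Dy}, A. Preygel \cite{Pr}, and K. Lin and
D. Pomerleano \cite{LP}. We give a direct proof, since we need all fields and
all periods. The use of $p$-th powers as adjustable constants is taken from
B. Poonen \cite{Poo}. Our contribution is the perturbation of $s$, and its use
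as a substitute for resolving the boundary of $U$.

The paper is organized as follows. Section \ref{sec:recall} collects standard
facts on sheaves of DG algebras. In Section \ref{sec:algebra} we define $\cA_W$
and compute it where $s$ is transversal (Proposition \ref{prop:interior}).
Section \ref{sec:diagonal} contains the smoothness criterion (Theorem
\ref{thm:smooth}), which is proved by resolving the diagonal bimodule. In
Section \ref{sec:perturb} we find a function $W$ that satisfies the criterion
(Theorem \ref{thm:perturb}). In Section \ref{sec:proof} we construct
$(X, E, s)$ and prove Theorem \ref{thm:main}.

\section{Recalling Facts on Sheaves of Periodic DG Algebras}
\label{sec:recall}

In this section we fix terminology, and explain how to read off global
properties of a DG category from local ones.

\begin{conv}
Throughout, $k$ is a field, $m \geq 1$, and $K = k[v, v^{-1}]$ with
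$\deg(v) = -2m$ and zero differential. Schemes are separated and of finite type
over $k$. DG algebras are associative $K$-algebras, not necessarily commutative.
Differentials have degree $1$, DG modules are right modules, and the Koszul sign
rule is in force.
\end{conv}

Every graded $K$-module is free, so tensor products over $K$ need not be
derived. For a DG algebra $B$ we denote by $\D(B)$ its derived category, and by
$\Perf(B)$ the DG category of perfect (i.e.\ compact) DG modules.

\begin{dfn} \label{dfn:compactification} \mbox{}
\begin{enumerate}
\item A DG algebra $B$ is {\em proper} if $\opn{H}(B)$ has finite rank over $K$.
It is {\em smooth} if $B$ is a perfect DG module over $B^{\op} \ot_K B$.

\item A {\em smooth categorical compactification} of a DG $K$-category
$\mathsf{T}$ is a $K$-linear quasi-functor $\Perf(B) \to \mathsf{T}$, where $B$
is smooth and proper, which identifies $\mathsf{T}$ with the idempotent
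completion of the quotient of $\Perf(B)$ by the thick subcategory generated by
one object.
\end{enumerate}
\end{dfn}

Item (2) is the notion studied in \cite{Ef1}, with $K$ as the base.

By a {\em DG algebra on a scheme $X$} we mean a sheaf $\cA$ of DG algebras over
$\OO_X \ot_k K$, with quasi-coherent components. We write $\D(\cA)$ for the
derived category of DG $\cA$-modules with quasi-coherent cohomology, and
$\Perf(\cA)$ for the DG category of its compact objects. If $X$ is affine then
$\D(\cA) \simeq \D(\Gamma(X, \cA))$. On $X \times X$ there is the DG algebra
$\cA^{\op} \boxtimes_K \cA$, with its diagonal DG module $\Delta_* \cA$.

Suppose $X$ is projective, with a very ample bundle $\OO(1)$. The vector bundle
$G := \bigoplus_{i = 0}^{\dim X} \OO(i)$ and its dual are generators of the
quasi-coherent derived category of $X$, see \cite[Theorem 4]{Or2}. Let
$\OO_X \to \cC$ be the \v{C}ech resolution for a finite ordered affine open
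covering. It is a sheaf of DG rings under the cup product. Define
\begin{equation} \label{eqn:B}
\cE := \mathcal{E}nd(G) \ot_{\OO_X} \cA , \qquad
B(\cA) := \Gamma(X, \cC \ot_{\OO_X} \cE) .
\end{equation}

\begin{prop} \label{prop:global}
Let $\cA$ be a DG algebra on a projective scheme $X$.
\begin{enumerate}
\item There is a $K$-linear equivalence $\Perf(\cA) \simeq \Perf(B(\cA))$.

\item For an open set $V \sub X$, restriction identifies $\Perf(\cA|_V)$ with
the idempotent completion of the quotient of $\Perf(\cA)$ by the thick
subcategory generated by one object.

\item If $\Delta_* \cA$ is perfect on each member of an affine open covering of
$X \times X$, then $B(\cA)$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\opn{RHom}_{\cA}(G \ot \cA, -) = \opn{RHom}_{\OO_X}(G, -)$. So
$G \ot \cA$ is a compact generator of $\D(\cA)$, with derived endomorphism
algebra $B(\cA)$. Now use the derived Morita theorem \cite[Theorem 4.3]{Ke}.

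\medskip \noindent
(2) The restriction $\D(\cA) \to \D(\cA|_V)$ has a fully faithful right adjoint,
the derived direct image. It is therefore the Verdier quotient by the DG modules
supported on $Z := X - V$. By \cite[Theorem 6.8]{Ro}, the quasi-coherent
complexes supported on $Z$ are generated by one perfect complex $G_Z$ supported
on $Z$. As in (1), the compact object $G_Z \ot^{\mathrm{L}} \cA$ generates the
kernel of the restriction. Neeman's theorem \cite[Theorem 2.1]{Ne} says that the
compact objects of such a quotient form the idempotent completion of the
quotient of the compact objects.

\medskip \noindent
(3) We can take the covering to be finite. The functor
$\opn{RHom}(\Delta_* \cA, -)$ is then a finite homotopy limit of the analogous
functors on the affine intersections. Each of these commutes with direct sums,
so $\Delta_* \cA$ is compact.

Replace $\cA$ by the Morita equivalent DG algebra $\cE$, and write
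$B := B(\cA)$. The bundle $G^{\vee} \boxtimes G$ is a generator on $X \times X$,
by \cite[Lemma 3.4.1]{BV}. As in (1), derived global sections, computed with
$\cC \boxtimes \cC$, give an equivalence
$\D(\cE^{\op} \boxtimes_K \cE) \simeq \D(B^{\op} \ot_K B)$. It sends
$\Delta_* \cE$ to $\Gamma(X, \cC \ot \cE \ot \cC)$, and the cup product is a
quasi-isomorphism of bimodules from the latter to $B$. So $B$ is a compact
bimodule.
\end{proof}

\section{The DG Algebra of a Potential}
\label{sec:algebra}

The purpose of this section is to define $\cA_W$, and to compare it with the
Koszul complex. The next setup is in force until the end of Section
\ref{sec:perturb}.

\begin{setup} \label{set:main}
We are given a smooth projective $k$-scheme $X$, a vector bundle $E$ of rank $r$
on $X$, and a section $s \in \Gamma(X, E)$. We let $Y := \Spec_X(\Sym(E))$ be
the total space of $E^{\vee}$, and $Y^{\circ} \sub Y$ the complement of the zero
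section.
\end{setup}

\begin{dfn}
A {\em potential with linear part $s$} is a function on $Y$ that is a finite sum
\[ W = s + W_1 + W_2 + \cdots , \qquad
W_j \in \Gamma \bigl( X, \Sym^{1 + jm}(E) \bigr) . \]
Its {\em critical points} are the zeros of
$\d W \in \Gamma(Y, \Omega^1_{Y/k})$.
\end{dfn}

Let $W$ be a potential. Consider the sheaf of graded algebras
\[ \cA_W := \opn{T}_{\OO_X} \Bigl( \bigoplus\nolimits_{i \geq 1}
\Sym^i(E)^{\vee} \Bigr) \ot_k K , \]
where $\opn{T}$ is the tensor algebra, and $\Sym^i(E)^{\vee}$ has degree
$1 - 2i$ and {\em weight} $i$.

Take a local basis $t_1, \ldots, t_r$ of $E$. For $0 \neq \alpha \in \N^r$ let
$\xi_{\alpha}$ be the generator dual to the monomial $t^{\alpha}$. Treat the
$t_a$ as central variables of degree $2$, and define
\[ \mu := \sum\nolimits_{\alpha \neq 0} \xi_{\alpha} t^{\alpha} , \qquad
\hat{W} := s + v W_1 + v^2 W_2 + \cdots
= \sum\nolimits_{\alpha \neq 0} \hat{W}_{\alpha} t^{\alpha} . \]
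The formal series $\mu$ has degree $1$, and $\hat{W}$ has degree $2$. The
differential of $\cA_W$ is the $(\OO_X \ot K)$-linear derivation determined by
\begin{equation} \label{eqn:MC}
\d \mu + \mu^2 = \hat{W} , \qquad \text{that is,} \qquad
\d \xi_{\alpha} = \hat{W}_{\alpha} -
\sum_{\substack{\beta + \gamma = \alpha \\ \beta, \gamma \neq 0}}
\xi_{\beta} \xi_{\gamma} .
\end{equation}
Neither $\mu$ nor $\hat{W}$ depends on the basis, so $\d$ is globally defined.
It squares to zero, because
$\d^2 \mu = -(\hat{W} - \mu^2) \mu + \mu (\hat{W} - \mu^2) = 0$.
Thus $\cA_W$ is a DG algebra on $X$.

Let $\Fil_w \sub \cA_W$ be the subcomplex spanned over $\OO_X \ot K$ by the
words of total weight at most $w$. This filtration is exhaustive, with
$\Fil_{-1} = 0$ and $\Fil_0 = \OO_X \ot K$.

\begin{lem} \label{lem:gr}
We have $\Fil_w / \Fil_{w-1} = C_w \ot_k K$, where $C_w$ is a bounded complex of
vector bundles whose only cohomology is $\bigwedge^w E^{\vee}$, in degree $-w$.
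The first page of the spectral sequence of the filtration is the Koszul complex
of $s$, tensored with $K$.
\end{lem}

\begin{proof}
Passing to the associated graded removes the terms $\hat{W}_{\alpha}$ from
(\ref{eqn:MC}). Up to signs, $C_w$ is then the dual of the weight $w$ part of
the normalized bar complex of $\Sym(E)$. The bar complex computes
$\opn{Tor}^{\Sym(E)}(\OO_X, \OO_X)$, whose weight $w$ part is the vector bundle
$\bigwedge^w E$, in homological degree $w$. This proves the first assertion.

Write $\xi_1, \ldots, \xi_r$ for the generators of weight $1$. The cohomology of
$C_w$ is spanned by the words of length $w$ in them, modulo the relations
$\xi_a^2 = 0$ and $\xi_a \xi_b + \xi_b \xi_a = 0$. The term $v^j W_j$ lowers the
weight by $1 + jm \geq 2$. So the differential on the first page is the
derivation $\xi_a \mapsto s_a$, where $s = \sum_a s_a t_a$.
\end{proof}

\begin{prop} \label{prop:proper}
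For every potential $W$, the DG algebra $B(\cA_W)$ is proper.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gr} the inclusion $\Fil_r \to \cA_W$ is a quasi-isomorphism.
For each $w \leq r$, the hypercohomology of $\mathcal{E}nd(G) \ot C_w$ is finite
dimensional over $k$, since $X$ is projective.
\end{proof}

\begin{prop} \label{prop:interior}
Let $V = \Spec(R)$ be an affine open set of $X$. Assume that the zero scheme $U$
of $s|_V$ is smooth over $k$, of codimension $r$. Then for every potential $W$
with linear part $s$, the DG $K$-algebra $A := \Gamma(V, \cA_W)$ is
quasi-isomorphic to $\OO(U) \ot_k K$.
\end{prop}

\begin{proof}
Let $I \sub R$ be the ideal of $U$. The section $s|_V$ is regular, so its Koszul
complex resolves $R / I$. The spectral sequence of Lemma \ref{lem:gr} converges,
because the filtration is exhaustive and bounded below, and its second page is
concentrated in weight $0$. Hence the inclusion $R \ot K \to A$ induces an
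isomorphism $(R / I) \ot K \cong \opn{H}(A)$.

Let $\widehat{R}$ be the $I$-adic completion of $R$. It is flat over $R$, and
$I$ annihilates $\opn{H}(A)$. So $A \to A \ot_R \widehat{R}$ is a
quasi-isomorphism of DG algebras. Since $R / I$ is smooth over $k$, the
surjection $\widehat{R} \to R / I$ has a $k$-algebra section. It gives
homomorphisms of DG $K$-algebras
\[ (R / I) \ot K \to \widehat{R} \ot K \to A \ot_R \widehat{R} , \]
whose composition is a quasi-isomorphism by the first paragraph.
\end{proof}

\section{The Diagonal Bimodule and Smoothness}
\label{sec:diagonal}

Here is the main result of this section.

\begin{thm}[Smoothness] \label{thm:smooth}
Under Setup \ref{set:main}, let $W$ be a potential that has only finitely many
critical points in $Y^{\circ}$. Then the DG algebra $B(\cA_W)$ is smooth.
\end{thm}

Nothing is assumed about the zero locus of $s$. The proof requires a
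construction and two lemmas.

Take an affine open set $\Spec(R) \sub X$ on which there are a basis
$t_1, \ldots, t_r$ of $E$ and \'etale coordinates $x_1, \ldots, x_n$. Put
$\delta_i := x_i \ot 1 - 1 \ot x_i \in R \ot_k R$. The diagonal is open and
closed in the zero scheme of the $\delta_i$. So it has an affine open
neighborhood $\Spec(R') \sub \Spec(R \ot_k R)$ such that the Koszul complex of
$(\delta_1, \ldots, \delta_n)$ over $R'$ resolves $R$. Define
\[ A := \Gamma(\Spec(R), \cA_W) , \qquad
C := (A^{\op} \ot_K A) \ot_{R \ot R} R' , \qquad
S := (R' \ot_k K)[t_1, \ldots, t_r] . \]
Our goal is to show that $A$ is a perfect DG $C$-module.

Let $\hat{W}' := \hat{W} \ot 1$ and $\hat{W}'' := 1 \ot \hat{W}$ be the two
images of $\hat{W}$ in $S$. The same variables $t_a$ are used in both. Since
$\mu$ is odd, its square in $A^{\op}$ is $-\mu^2$, and $\mu \ot 1$ anticommutes
with $1 \ot \mu$. By (\ref{eqn:MC}), the series
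$\nu := 1 \ot \mu - \mu \ot 1$ with coefficients in $C$ satisfies
\begin{equation} \label{eqn:nu}
\d \nu + \nu^2 = \hat{W}'' - \hat{W}' .
\end{equation}
Working coefficient by coefficient, we can write
\[ \hat{W}' - \hat{W}'' = \sum\nolimits_i \delta_i g_i , \]
where $g_i \in S$ has degree $2$ and lies in the ideal $(t_1, \ldots, t_r)$.
Modulo $(\delta_1, \ldots, \delta_n)$ the element $g_i$ equals
$\partial \hat{W} / \partial x_i$.

Let $\Theta$ be the exterior $k$-algebra on variables
$\theta_1, \ldots, \theta_n$ of degree $-1$, and let $\iota_i$ be the
contraction dual to $\theta_i$. The operator
$\kappa := \sum_i (\delta_i \iota_i + g_i \theta_i)$ has degree $1$, and
\begin{equation} \label{eqn:kappa}
\kappa^2 = \hat{W}' - \hat{W}'' .
\end{equation}
Let $M$ be the graded $k$-module with basis $e_{\alpha}$, for $\alpha \in \N^r$,
where $\deg(e_{\alpha}) = -2 |\alpha|$. Let $t^{\beta}$ act by
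$e_{\alpha} \mapsto e_{\alpha - \beta}$, with the value $0$ when
$\alpha - \beta \notin \N^r$. This action is locally nilpotent, so it extends to
formal series. Define
\[ P := M \ot_k \Theta \ot_k C , \qquad \d_P := \d + \nu + \kappa , \]
with $\nu$ and $\kappa$ acting from the left. The operator $\kappa$ anticommutes
with $\d$ and with $\nu$. So (\ref{eqn:nu}) and (\ref{eqn:kappa}) give
$\d_P^2 = 0$. Thus $P$ is a right DG $C$-module, on which $S$ acts by closed
$C$-linear endomorphisms.

\begin{lem} \label{lem:resolution}
Let $\epsilon : P \to A$ be the $C$-linear map that sends $e_0 \ot 1$ to $1$,
and sends the other monomial basis elements of $M \ot \Theta$ to $0$. Then
$\epsilon$ is a quasi-isomorphism of DG $C$-modules.
\end{lem}

\begin{proof}
The elements $\delta_i$ and $1 \ot \xi_{\alpha} - \xi_{\alpha} \ot 1$ of $C$
annihilate $1 \in A$, so $\epsilon$ commutes with the differentials.

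Give $e_{\alpha}$ the weight $|\alpha|$ and $\theta_i$ the weight $0$, and
filter $P$ and $A$ by total weight. These filtrations are exhaustive and bounded
below, so it suffices to treat the associated graded map. The operators $\nu$
and $\delta_i \iota_i$ preserve the weight. The operators $g_i \theta_i$, and
the terms $\hat{W}_{\alpha}$ in (\ref{eqn:MC}), lower it. We may therefore
assume that $W = 0$ and $g_i = 0$.

Now $\kappa$ is the Koszul differential of $(\delta_1, \ldots, \delta_n)$, and
$C$ is free over $R' \ot K$. Setting $\theta_i = \delta_i = 0$ gives a
quasi-isomorphism
\[ P \to \bar{P} := M \ot_k \bar{C} , \qquad
\bar{C} := A^{\op} \ot_{R \ot K} A . \]
The complex $\bar{P}$ has the subcomplex $e_0 \ot \bar{C}$, and it is the cone
of the connecting map
\[ \bigl( \bar{P} / (e_0 \ot \bar{C}) \bigr)[-1] \to \bar{C} , \qquad
e_{\alpha} \mapsto 1 \ot \xi_{\alpha} - \xi_{\alpha} \ot 1 . \]
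As a graded algebra, $A$ is free over $R \ot K$ on the $\xi_{\alpha}$. Hence
this map is an isomorphism onto the kernel of the multiplication
$\bar{C} \to A$. It follows that $\bar{P} \to A$ is a quasi-isomorphism.
\end{proof}

\begin{lem} \label{lem:nilpotent}
Under the assumption of Theorem \ref{thm:smooth}, there is $N \geq 1$ such that
each $t_a^N$ is null-homotopic on $P$, by a homotopy that is both $C$-linear and
$S$-linear.
\end{lem}

\begin{proof} The proof is in two steps.

\smallskip \noindent
Step 1. The homogeneous elements of $S$ that admit such a homotopy span an ideal
$\mathfrak{a} \sub S$. We have these graded commutators:
\[ [\d_P, \theta_i] = \delta_i , \qquad [\d_P, \iota_i] = g_i , \qquad
\Bigl[ \d_P, \, 1 \ot \frac{\partial \mu}{\partial t_a} \Bigr] =
\frac{\partial \hat{W}''}{\partial t_a} . \]
The last formula is obtained by differentiating (\ref{eqn:MC}) with respect to
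$t_a$. So $\mathfrak{a}$ contains the preimage in $S$ of the Jacobian ideal
\[ \hat{J} := \bigl( \partial \hat{W} / \partial x_i , \,
\partial \hat{W} / \partial t_a \bigr)_{i, a} \sub
(R \ot K)[t_1, \ldots, t_r] . \]

\medskip \noindent
Step 2. Let $J \sub R[t_1, \ldots, t_r]$ be the Jacobian ideal of $W$. Outside
the zero section it has finitely many zeros, and these are closed points. By the
Chinese Remainder Theorem in the subring $R[t_1^m, \ldots, t_r^m]$, the ideal
$(t_1^m, \ldots, t_r^m)$ of this subring contains an element $f$ with value $1$
at all of them. Then $(1 - f) t_a$ vanishes at every zero of $J$, and hence
$(1 - f)^N t_a^N \in J$ for some $N$ and all $a$.

The substitution $v = 1$ identifies the degree $2j$ part of
$(R \ot K)[t_1, \ldots, t_r]$ with the $R$-span of the monomials $t^{\alpha}$
such that $|\alpha| \equiv j$ modulo $m$. It matches the corresponding
components of $\hat{J}$ and $J$. So $f$ has a lift $\hat{f}$ of degree $0$, and
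$(1 - \hat{f})^N t_a^N \in \hat{J}$. View $\hat{f}$ in $S$ through the first
factor $R$. By Step 1 we have $(1 - \hat{f})^N t_a^N \in \mathfrak{a}$.

Finally, $\hat{f}$ acts locally nilpotently on $P$. Thus $1 - \hat{f}$ is a
closed automorphism of $P$, linear over $C$ and $S$. Composing the homotopy with
$(1 - \hat{f})^{-N}$ shows that $t_a^N \in \mathfrak{a}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:smooth}}]
For $0 \leq a \leq r$ let $P_a \sub P$ be the common kernel of
$t_1^N, \ldots, t_a^N$. It is the DG submodule spanned by the
$e_{\alpha} \ot \Theta \ot C$ with $\alpha_1, \ldots, \alpha_a < N$. There are
short exact sequences of DG $C$-modules
\[ 0 \to P_a \to P_{a-1} \xrightarrow{\ t_a^N \ } P_{a-1}[2N] \to 0 . \]
The homotopy of Lemma \ref{lem:nilpotent} is $S$-linear, so it preserves
$P_{a-1}$. The map $t_a^N$ above is therefore zero in $\D(C)$, and $P_{a-1}$ is
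a direct summand of $P_a$ in $\D(C)$. Hence $P = P_0$ is a direct summand of
$P_r$.

The graded $C$-module $P_r$ has a finite monomial basis. Order it first by
$|\alpha|$, and then by the number of factors $\theta_i$. The operators $\nu$
and $\kappa$ strictly lower this order, so $P_r$ is finite semi-free. By Lemma
\ref{lem:resolution}, $A$ is perfect over $C$.

The open sets $\Spec(R')$ cover the diagonal of $X \times X$, and
$\Delta_* \cA_W$ vanishes away from the diagonal. Now apply Proposition
\ref{prop:global}(3).
\end{proof}

\section{Perturbing the Linear Part}
\label{sec:perturb}

In this section we produce potentials that satisfy the assumption of Theorem
\ref{thm:smooth}. The argument avoids generic choices, so it works over finite
fields too.

We say that $E$ {\em separates $1$-jets} if, after extending scalars to an
algebraic closure of $k$, the map $\Gamma(X, E) \to E / \mathfrak{m}_x^2 E$ is
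surjective for every closed point $x$. This holds for the tensor product of a
globally generated bundle with a very ample line bundle.

\begin{thm}[Perturbation] \label{thm:perturb}
Under Setup \ref{set:main}, assume that $k$ has characteristic $p > 0$, and that
$E$ separates $1$-jets. Then there is a potential $W$ with linear part $s$ that
has only finitely many critical points in $Y^{\circ}$.
\end{thm}

\begin{proof} The proof is in three steps.

\smallskip \noindent
Step 1. Let $y_1, \ldots, y_q$ be a basis of $\Gamma(X, E)$, viewed as functions
on $Y$. They have no common zero in $Y^{\circ}$. We claim that the forms
$\d y_i$ generate $\Omega^1_{Y^{\circ} / k}$. At a geometric point of
$Y^{\circ}$ choose local parameters $x_j$ on $X$, and a local basis of $E$, such
that the point is given by $x_j = 0$ and $t = (1, 0, \ldots, 0)$. Global
sections with the $1$-jets of $t_a$ and $x_j t_1$ have the differentials
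$\d t_a$ and $\d x_j$ at this point, and the claim follows.

Thus $(y_1, \ldots, y_q)$ is an unramified map on $Y^{\circ}$. Consequently
\[ z := (y_1^m, \ldots, y_q^m) : Y^{\circ} \to \Af^q - \{ 0 \} \]
has finite fibers. Also the closed subscheme
\[ Z_0 := \Bigl\{ (y, c) \in Y^{\circ} \times \Af^q \ \Big| \
\d s + \sum\nolimits_i c_i \, \d y_i = 0 \ \text{at } y \Bigr\} \]
is an affine space bundle over $Y^{\circ}$, and its dimension is $q$.

\medskip \noindent
Step 2. Call an irreducible closed subset of $Z_0$ {\em vertical} if its image
in $Y^{\circ}$ is one point. We shall choose polynomials
$\phi_1, \ldots, \phi_q$ in $y_1^m, \ldots, y_q^m$, without constant terms, such
that every irreducible component of
\[ Z_i := Z_0 \cap \{ c_1 = \phi_1^p, \ldots, c_i = \phi_i^p \} \]
is either vertical or of dimension at most $q - i$.

Suppose $\phi_1, \ldots, \phi_{i-1}$ have been chosen, and let
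$T_1, \ldots, T_l$ be the nonvertical components of $Z_{i-1}$. Each $z(T_j)$
contains infinitely many closed points. So there are closed points $u_j \in T_j$
with pairwise distinct images $z(u_j)$, and none of these images is the origin.
By the Chinese Remainder Theorem there is $\phi_i$ without constant term, whose
value at $u_j$ is $1$ if $c_i(u_j) = 0$, and is $0$ otherwise. Then
$c_i - \phi_i^p$ does not vanish identically on any $T_j$. A nonvertical
component of $Z_i$ is a proper closed subset of some $T_j$, so its dimension is
at most $q - i$.

\medskip \noindent
Step 3. Define $W := s + \sum_i \phi_i^p y_i$. The added terms have degrees
$1 + jm$ along the fibers, with $j \geq 1$. So $W$ is a potential with linear
part $s$. In characteristic $p$ we have
\[ \d W = \d s + \sum\nolimits_i \phi_i^p \, \d y_i . \]
Hence the set of critical points of $W$ in $Y^{\circ}$ is the image of $Z_q$.
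By Step 2 each of the finitely many components of $Z_q$ maps to one point.
\end{proof}

\section{Compactifying a Smooth Affine Scheme}
\label{sec:proof}

We now drop Setup \ref{set:main}, and show that every smooth affine scheme gives
rise to one.

\begin{prop} \label{prop:zero}
Let $U$ be a connected smooth affine $k$-scheme. There exist a smooth projective
$k$-scheme $X$, a vector bundle $E$ on $X$ that separates $1$-jets, a section
$s \in \Gamma(X, E)$, and an affine open set $V \sub X$, such that the zero
scheme of $s|_V$ is isomorphic to $U$ and has codimension $\opn{rank}(E)$.
\end{prop}

\begin{proof} The proof is in three steps.

\smallskip \noindent
Step 1. We first make the conormal bundle extend. Choose a closed embedding
$U \sub \Af^n$ of positive codimension. Its conormal bundle $N_0$ is a subbundle
of $\OO_U^n$. So $N_0$ is the pullback of the tautological subbundle
$\mathcal{S}$ along a map from $U$ to a Grassmannian $\opn{Gr}$. The Pl\"ucker
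line bundle pulls back to $\det(N_0)^{-1}$. Since $U$ is affine, there is also a
map $U \to \Pj^l$ along which $\OO(1)$ pulls back to $\det(N_0)$.

Put $H := \opn{Gr} \times \Pj^l$ and $X := \Pj^n \times H$. Together these maps
embed $U$ as a closed subscheme of $\Af^n \times H$. Its conormal bundle $N$
there is an extension of $\Omega^1_H|_U$ by $N_0$, which splits because $U$ is
affine. Thus $N \cong F|_U$, where $F$ is the pullback to $X$ of
$\mathcal{S} \oplus \Omega^1_H$.

\medskip \noindent
Step 2. Next we find an ample divisor that misses $U$. The bundle $\OO_H(1, 1)$
is trivial on $U$. By Serre vanishing, for $b \gg 0$ a nowhere vanishing section
of $\OO_H(b, b)|_U$ lifts to $\Af^n \times H$. Multiply the lift by a large
power of the equation of the hyperplane at infinity in $\Pj^n$. We get a global
section $h$ of a very ample bundle $L = \OO_X(a, b, b)$, which vanishes on the
complement of $\Af^n \times H$ and has no zeros on $U$. So $U$ is a closed
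subscheme of the affine open set $X_h := \{ h \neq 0 \}$. Let $I$ be its ideal.

\medskip \noindent
Step 3. The bundle $F|_{X_h}$ is a projective module. Hence the surjection
$F|_{X_h} \to N = I / I^2$ lifts to a map $\sigma : F|_{X_h} \to I$. By the
Nakayama Lemma, $\sigma$ is surjective on a principal open set $V \sub X_h$ that
contains $U$. For $e \gg 0$ the section $h^e \sigma$ extends to a global section
$s$ of $E := F^{\vee} \ot L^e$, and this bundle separates $1$-jets. The zero
scheme of $s|_V$ is $U$, and its codimension is $\opn{rank}(N) = \opn{rank}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
A finite product of compactifications is a compactification, so we can assume
that $U$ is connected. In characteristic zero, take a smooth projective
$X \supseteq U$ as in \cite{Hi}, and apply Proposition \ref{prop:global} to
$\cA := \OO_X \ot K$.

Suppose $k$ has positive characteristic. Take $(X, E, s)$ and $V$ as in
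Proposition \ref{prop:zero}, and then take $W$ as in Theorem \ref{thm:perturb}.
The DG algebra $B := B(\cA_W)$ is proper by Proposition \ref{prop:proper}, and
it is smooth by Theorem \ref{thm:smooth}. Propositions \ref{prop:global}(1) and
\ref{prop:interior} give the two $K$-linear equivalences in
\[ \Perf(B) \simeq \Perf(\cA_W) \to \Perf(\cA_W|_V) \simeq
\Perf(\OO(U) \ot_k K) . \]
By Proposition \ref{prop:global}(2), the composition is a smooth categorical
compactification.
\end{proof}

The geometric analogue of Theorem \ref{thm:main} is false in the same
generality, as this classical example shows.

\begin{exa}
Let $k$ have odd characteristic $p$, and let $a \in k$ be an element that is not
a $p$-th power. The affine curve $y^2 = x^p - a$ is regular, but it is not
smooth at the closed point $y = 0$. Let $U$ be the complement of this point. It
is a smooth affine curve. A smooth compactification of $U$ would be its unique
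regular proper model, and that model contains the nonsmooth point. So $U$ is not
open in any smooth proper curve. Nevertheless Theorem \ref{thm:main} applies
to it.
\end{exa}

\begin{rem} \label{rem:limits}
Periodicity enters through formula (\ref{eqn:MC}). The element $\hat{W}$ must
have degree $2$, so without $v$ the only potential is $W = s$. This potential
satisfies the assumption of Theorem \ref{thm:smooth} only when $s$ is everywhere
transversal. Affineness of $U$ is used twice: to present $U$ as a zero locus,
and to split $\widehat{R} \to R / I$ in Proposition \ref{prop:interior}.
\end{rem}

\begin{que} \label{que:open}
Does Theorem \ref{thm:main} extend to all smooth separated $k$-schemes? When $k$
is perfect, does it hold with $k$ in place of $K$? Over a perfect field, both
statements would follow from resolution of singularities.
\end{que}

\end{document}
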